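\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hR}{\hat R_n}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hnu}{\hat\nu}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cG}{\mathscr G}
\newcommand{\cU}{\mathscr U}
\newcommand{\Lmin}{\mathsf L_{\min}}
\newcommand{\Lv}{\mathsf L_{\vee}}
\newcommand{\AR}{\mathsf A_R}
\newcommand{\aL}{\mathsf a_L}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\vol}{vol}
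\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Counting local minima by volume in\\ non-convex empirical risk minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a single-index model fitted with a non-convex loss to $n$ Gaussian feature vectors in $\R^d$, where $n/d\to\alpha$. Montanari and Saeed bounded the exponential growth rate of the expected number of local minima by a finite-dimensional variational formula, and deduced conditions for `rate trivialization.' Their proof rests on an earlier Kac--Rice analysis of a Gaussian process on a manifold.

We give a short self-contained proof. On one event of high probability, the Hessian determinant obeys a deterministic bound at all local minima at once. Fatou's lemma then reduces the count to a Euclidean volume, which is bounded by an entropy.

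An example shows that the printed form of the theorem needs corrections, chiefly a closure of the constraint sets. We prove the corrected theorem under the original assumptions, and show that the trivialization criteria are unaffected.
\end{abstract}

\section{Introduction}

Let $x_1,\dots,x_n\in\R^d$ be Gaussian feature vectors, and let the $i$-th response be a function of $\theta_0^\sT x_i$ and a noise variable $w_i$. Empirical risk minimization for a single-index model leads to the objective
\begin{equation}\label{eq:risk}
\hR(\theta)=\frac1n\sum_{i=1}^n\ell(\theta^\sT x_i;\theta_0^\sT x_i,w_i)+\frac\lambda2\|\theta\|^2,\qquad\lambda\ge0,
\end{equation}
where $\ell$ need not be convex. We ask how many local minima $\hR$ has, and where they lie, when $n,d\to\infty$ with $n/d\to\alpha$.

Uniform convergence of the gradient and Hessian gives an answer when $n\ge Cd\log d$ \cite{MBM18}. In the proportional regime, Gaussian comparison and message passing can describe the global minimum \cite{VDGK25}, while the Kac--Rice method addresses all critical points. Maillard, Ben Arous and Biroli \cite{MAB20} applied that method to empirical risks under a hypothesis on small Hessian eigenvalues, which Asgari, Montanari and Saeed \cite{AMS25} removed. The rate function in these papers contains the logarithmic potential of a Marchenko--Pastur law. The main theorem of Montanari and Saeed \cite[Theorem 1]{MS26} makes it explicit and reduces it to finitely many variables. Related scalar formulas are derived in \cite{MBB26} at the level of rigor of theoretical physics.

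The proof in \cite{MS26} takes the main theorem of \cite{AMS25} as its input. That theorem requires lifting the gradient to a Gaussian process on a manifold, applying the Kac--Rice formula there, and estimating the expected determinant of a conditioned random matrix. We prove the variational formula from classical facts, with none of these steps.

\paragraph{Counting minimizers by volume.}
Let $X$ be the matrix with rows $x_i$. Every Hessian of $\hR$ has the form $X^\sT\diag(a)X/n+\lambda I$, with $a$ in a fixed cube of $\R^n$. Spectral statistics concentrate at speed $n^2$, so the Marchenko--Pastur law holds for all such $a$ simultaneously. The determinant can therefore be bounded \emph{before} any expectation is taken.

Each local minimum then contributes a known volume to $\{\|\nabla\hR\|<\eps\}$. In the expected volume of this set, $d-2$ coordinates of the gradient are conditionally Gaussian, and the other two are handled by slicing a ball into planes. What is left is the volume of a set of vectors with prescribed empirical distribution.

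Several ingredients are borrowed. Counting zeros by volume is the idea behind the Kac--Rice formula itself \cite{Kac43,AT07}. Spectral concentration is due to Guionnet and Zeitouni \cite{GZ00}. Subag \cite{Sub21} combined speed-$n^2$ bounds with a net to control spin glass Hessians uniformly; see also \cite[Lemma D.11]{Pei26}. Conditioning on $(X\theta,X\theta_0)$ comes from \cite{MAB20}, and thickening the two scalar constraints has a counterpart in \cite{AMS25}.

\paragraph{Main results.}
\begin{enumerate}
\item[{\sf R1.}] We prove both parts of \cite[Theorem 1]{MS26}, in a corrected form (Theorem~\ref{thm:main}). Remark~\ref{rem:compare} lists the changes.
\item[{\sf R2.}] We check that the trivialization theorem \cite[Theorem 2]{MS26} holds, with the same constants, on the whole domain of the corrected formula (Theorem~\ref{thm:triv}).
\item[{\sf R3.}] We give a counterexample to the uncorrected statement (Section~\ref{sec:example}).
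\end{enumerate}

\section{Main results}

Primes on $\ell(v;v_0,w)$ denote derivatives in $v$.

\subsection{Assumptions}

\begin{assumption}[Regime]\label{ass:first}
$n/d\to\alpha\in(0,\infty)$.
\end{assumption}

\begin{assumption}[Loss]
The functions $\ell'$, $\ell''$, $\partial_{v_0}\ell'$ exist and are Lipschitz. We put $\Lmin=-(0\wedge\inf\ell'')$ and $\Lv=\sup|\ell''|$.
\end{assumption}

\begin{assumption}[Data]
The $x_i$ are i.i.d.\ $\cN(0,\Sigma)$ with $\Sigma\succ0$, and $\Sigma=I$ if $\lambda>0$. The noise is independent of $X$, and its empirical law converges almost surely to $\P_w$ in the Wasserstein distance $W_2$.
\end{assumption}

\begin{assumption}[Signal]\label{ass:last}
The empirical law of the entries of $\sqrt d\,\Sigma^{1/2}\theta_0$ converges in $W_2$ to a law $\mu_0\ne\delta_0$.
\end{assumption}

The substitution $\theta\mapsto\Sigma^{1/2}\theta$ reduces the problem to $\Sigma=I$, which we assume from now on.

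\subsection{Definitions}

\paragraph{Local minimizers.}
Write $\nu[f]=\int f\,d\nu$. We use coordinates $(t,t_0)$ on $\R^2$ and $(v,v_0,w)$ on $\R^3$, and put
\[
\hmu(\theta)=\frac1d\sum_{j=1}^d\delta_{\sqrt d(\theta_j,\theta_{0,j})},\qquad
\hnu(\theta)=\frac1n\sum_{i=1}^n\delta_{(\theta^\sT x_i,\theta_0^\sT x_i,w_i)}.
\]
Let $R=R(\mu)$ be the second moment matrix of $\mu$, with entries $r_{11}=\mu[t^2]$, $r_{10}=\mu[tt_0]$, $r_{00}=\mu[t_0^2]$. Set
\[
m=r_{10}/r_{00},\qquad\rho^2=r_{11}-r_{10}^2/r_{00},\qquad g(\nu)=\nu[\ell'^2].
\]
For $y=(\theta,v,v_0)\in\R^{d+2n}$ define
\[
G(y)=\frac1n\sum_{i=1}^n(v_i,v_{0,i})\,\ell'(v_i;v_{0,i},w_i)+\lambda(\|\theta\|^2,\theta_0^\sT\theta)\in\R^2,
\]
and let $JG$ be its Jacobian. At $y(\theta)=(\theta,X\theta,X\theta_0)$ we have $G=[\theta,\theta_0]^\sT\nabla\hR(\theta)$.

Fix $\AR,\aL>0$ and a sequence $\kappa_n=e^{-o(n)}\le1$. Let $\cG_A=\{\mu:R(\mu)\prec\AR^2I\}$ and $\cG_B=\{\nu:g(\nu)>\aL^2\}$. As in \cite{MS26}, $Z_n(\cA,\cB)$ is the number of $\theta$ such that
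\[
\nabla\hR(\theta)=0,\quad\nabla^2\hR(\theta)\succeq0,\quad
\hmu(\theta)\in\cA\cap\cG_A,\quad\hnu(\theta)\in\cB\cap\cG_B,\quad
\sigma_{\min}(JG(y(\theta)))>\kappa_n.
\]
We call these the \emph{counted} points.

\paragraph{Closures and entropy.}
A few samples can carry a macroscopic part of a second moment. This is why Sanov's theorem fails in $W_2$ for Gaussians \cite{WWW10}. The remedy, as in L\'eonard and Najim \cite{LN02}, is to let limits keep the escaped part.

Let $\mathcal C$ be the space of continuous functions of at most quadratic growth. A \emph{generalized law} is a positive linear functional $\nu$ on $\mathcal C$ with $\nu[1]=1$. Closures and neighborhoods refer to pointwise convergence on $\mathcal C$. On probability measures with finite second moment, this is the $W_2$ topology. By Tychonoff's theorem, each set $\{\nu:\nu[|x|^2]\le C\}$ is compact.

By the Riesz theorem and Markov's inequality, $\nu=\nu^\circ+\nu^\infty$. Here $\nu^\circ$ is a probability measure, and $\nu^\infty$ is a positive functional that vanishes on functions that are $o(|x|^2)$ at infinity. Let $h(\nu)\in[-\infty,\infty)$ be the conditional differential entropy, under $\nu^\circ$, of the other coordinates given the last one. Let $\pi$ be a Gaussian conditional density with fixed covariance and with mean linear in the last coordinate. We set
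\begin{equation}\label{eq:KL}
\KL(\nu\|\pi)=-h(\nu)-\nu[\log\pi]=\KL(\nu^\circ\|\pi)+\nu^\infty[-\log\pi]\ge0.
\end{equation}
For probability measures this is the usual conditional divergence. We write $\varphi_R\propto e^{-q_R}$ for the density of $\cN(0,R)$, where
\[
q_R(v,v_0)=\frac{(v-mv_0)^2}{2\rho^2}+\frac{v_0^2}{2r_{00}}.
\]

\paragraph{Random matrices.}
For $\Im z>0$ the equation
\begin{equation}\label{eq:MP}
\nu\Big[\frac{\ell''}{1+s\ell''}\Big]-z=\frac1{\alpha s}
\end{equation}
has a unique solution $s=s_\star(z)$ with $\Im s>0$. Moreover $\alpha s_\star(z)=\int(x-z)^{-1}\mu_\star(dx)$ for a compactly supported probability measure $\mu_\star=\mu_\star(\nu)$. Suppose that the empirical laws of deterministic vectors $a\in[-\Lv,\Lv]^n$ converge to the law of $\ell''$ under $\nu^\circ$. Then the spectral distribution of $X^\sT\diag(a)X/n$ converges weakly to $\mu_\star(\nu)$, in probability. These facts are due to Silverstein and Bai \cite{SB95}.

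\subsection{The variational formula}

A pair $(\mu,\nu)$ of generalized laws is \emph{feasible} if $R=R(\mu)\succ0$, $g(\nu)>0$, and
\begin{gather}
\mu_{(t_0)}=\mu_0,\qquad\nu_{(w)}=\P_w,\qquad\nu[(v,v_0)\ell']+\lambda(r_{11},r_{10})=0,\label{eq:linear}\\
\mu_\star(\nu)((-\infty,-\lambda))=0.\label{eq:support}
\end{gather}
Marginals are compared on all of $\mathcal C$, so $\mu^\infty[t_0^2]=\nu^\infty[w^2]=0$. Let $L_0(\nu)=-(0\wedge\inf_{\operatorname{supp}\nu^\circ}\ell'')$ and
\[
b_s=\frac{s\ell''}{1+s\ell''},\qquad
\mathcal S_0(\nu)=\big\{s\in(0,1/L_0(\nu)):\ \nu^\circ[b_s^2]<1/\alpha\big\}.
\]
The rate function of \cite{MS26} is
\begin{align*}
\Phi_\star(\mu,\nu)&=\Phi_A(\mu)+\sup_{s\in\mathcal S_0(\nu)}\Phi_B(\nu,R(\mu),s),\qquad
\Phi_A(\mu)=\frac1\alpha\KL\big(\mu\|\cN(mt_0,\rho^2)\big),\\
\Phi_B(\nu,R,s)&=-\lambda s-\nu^\circ[\log(1+s\ell'')]+\frac1{2\alpha}\log\frac{\alpha e s^2g(\nu)}{\rho^2}+\KL(\nu\|\varphi_R).
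\end{align*}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:first}--\ref{ass:last}, there are events $\Omega_n$ with $\P(\Omega_n)\to1$ for which the following hold.
\begin{enumerate}
\item (Minimax form.) For all Borel sets $\cA,\cB$ of probability measures,
\begin{equation}\label{eq:item1}
\limsup_{n\to\infty}\frac1n\log\E[Z_n(\cA,\cB)\mathbf 1_{\Omega_n}]\le-\inf\Phi_\star(\mu,\nu),
\end{equation}
where the infimum is over feasible pairs in $\overline{\cA\cap\cG_A}\times\overline{\cB\cap\cG_B}$. The left side is negative if $\Phi_\star>0$ at each such pair.

\item (Finite-dimensional form.) Let $\cA=\{\mu:R(\mu)\in\mathcal R\}$ and $\cB=\{\nu:\nu[\psi]\in\mathcal L\}$, with $\psi\in\mathcal C$. Take $\eps_0=0$ if $\lambda>0$, and any $\eps_0\in(0,\aL^2)$ if $\lambda=0$. Then the left side of \eqref{eq:item1} is at most $-\inf\Phi_{\rm fin}(R,L)$. The infimum is over positive definite $R\in\overline{\mathcal R}$ with $r_{00}=\mu_0[t_0^2]$ and over $L$ with $\operatorname{dist}(L,\mathcal L)\le\eps_0$, and
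\begin{align*}
\Phi_{\rm fin}(R,L)=\inf_{\substack{s>0\\ g\ge\aL^2-\eps_0}}\ \sup_{\gamma,\beta,\eta,\xi,\zeta}\Big\{&\frac1\alpha\log s-\lambda s+\frac1{2\alpha}\log\frac{\alpha eg}{\rho^2}+\xi\Big(\frac1\alpha-\lambda s\Big)-\frac\zeta\alpha\\
&+\gamma g-\lambda\beta^\sT(r_{11},r_{10})+\eta L-\P_w[\log\Xi]\Big\},
\end{align*}
\[
\Xi(w)=\int_{1+s\ell''>0}(1+s\ell'')\,e^{T+\xi b_s-\zeta b_s^2}\,\varphi_R\,dv\,dv_0,\qquad
T=\gamma\ell'^2+\beta^\sT(v,v_0)\ell'+\eta\psi.
\]
The supremum is over $\xi\in\R$, $\zeta\ge0$ and \emph{admissible} $(\gamma,\beta,\eta)\in\R^4$, meaning that for every $\delta>0$ we have $T\le(1+\delta)q_R+C_\delta(1+w^2)$ for some constant $C_\delta$.

If $\lambda=0$, there is at most one value of $\alpha$, determined by $\ell$ and $\P_w$, at which the infimum also includes the endpoint $s=\infty$ defined in Section~\ref{sec:item2}.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the printed statement]\label{rem:compare}
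Our hypotheses are implied by those of \cite[Theorem 1]{MS26}, and the extra event $\Omega_\delta$ used there can only decrease the count. The printed statement takes no closures, allows all multipliers, and has $\xi/\alpha$ in place of $\xi(1/\alpha-\lambda s)$. Section~\ref{sec:example} shows that each of these makes it false, and that closure in $W_2$ is not enough.

For $\lambda=0$, Item 2 has two further differences, which we have not shown to be necessary. First, we keep the condition on $JG$. It is missing from the notation of Item 2 in \cite{MS26}, but the theorem invoked in the proof there requires it. (For $\lambda>0$ and $\kappa_n\to0$ it is automatic on $\Omega_n$, by Lemma~\ref{lem:line} and $\partial_\theta G=\lambda[2\theta,\theta_0]^\sT$.) Second, the margin $\eps_0$ and the exceptional $\alpha$ account for laws with $s_\star(0)=\infty$, a case that the proof in \cite{MS26} does not treat.
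\end{remark}

\begin{remark}
If $\cA,\cB$ are relatively compact in $W_2$, the closures are the ordinary ones. If $\ell'$ is bounded, replacing $\nu$ by $\nu^\circ$ preserves feasibility and does not increase $\Phi_\star$, so it suffices to let $\nu$ range over probability measures in the weak closure. If in addition $\psi$ grows at most linearly, all multipliers are admissible. This is the case for the Tukey loss with $\psi=\ell$.
\end{remark}

\subsection{Rate trivialization}

For $0<s<1/\Lmin$, the map $v\mapsto v+s\ell'(v;v_0,w)$ is an increasing diffeomorphism, whose inverse is the proximal operator of $s\ell$. Let $\nu_s$ be the image of $\nu$ under $(v,v_0,w)\mapsto(v+s\ell',v_0,w)$. This map and its inverse grow linearly, so $\nu\mapsto\nu_s$ is a bijection of generalized laws.

\begin{definition}\label{def:opt}
A pair of probability measures $(\mu,\nu)$ satisfying \eqref{eq:linear}, with $R=R(\mu)\succ0$, is \emph{locally optimal} if for some $s\in(0,1/\Lmin)$
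\[
\mu_{\cdot|t_0}=\cN(mt_0,\rho^2),\qquad\nu_s=\cN(0,R)\otimes\P_w,\qquad
\nu[b_s]=\frac1\alpha-\lambda s,\qquad\nu[b_s^2]<\frac1\alpha.
\]
\end{definition}

\begin{theorem}\label{thm:triv}
Suppose $\Lv>0$, and let $\alpha_0=(\Lmin/\Lv)^2$ and $\tau_0=1/(2\Lv)$.
\begin{enumerate}
\item A locally optimal pair is feasible, and $\Phi_\star(\mu,\nu)=\Phi_A(\mu)+\Phi_B(\nu,R,s)=0$.
\item Let $\alpha>\alpha_0$. If $(\mu,\nu)$ is feasible and $\rho^2\le\tau_0^2g(\nu)$, then $\Phi_\star(\mu,\nu)\ge0$, with equality only if the pair is locally optimal.
\item Let $\alpha>1$. If $(\mu,\nu)$ is feasible and $\rho^2>\tau_0^2g(\nu)$, then $\Phi_\star(\mu,\nu)\ge\Phi_A(\mu)+\mathrm G_\star-(\mathrm B_\star+\log\alpha)/\alpha$, where
\[
\mathrm B_\star=\tau_0(\nu[\ell'']+\lambda)+\frac12\log\frac{\rho^2}{\tau_0^2g(\nu)},\qquad
\mathrm G_\star=\frac{\|\E_{\cN(0,R)\otimes\P_w}[(v,v_0)\ell']+\lambda(r_{11},r_{10})\|^2}{2\|R\|_\op\big(\rho/\tau_0+\|\ell'\|_{\rm Lip}\sqrt{\Tr R}\big)^2}.
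\]
\end{enumerate}
\end{theorem}

\section{A minimizer concentrated on one sample}\label{sec:example}

Let $\lambda=1/\alpha$ and take the following loss, which does not depend on $(v_0,w)$:
\[
\ell(v)=f(v)-v^2/2,\qquad f(v)=(1+v^2)\big(2+\sin(3\log(1+v^2))\big).
\]
It is non-convex and its derivatives of order at least two are bounded, so it is allowed in \cite{MS26}.

\begin{proposition}\label{prop:example}
Let $\alpha$ be small, $\AR$ large, $\aL=1/2$ and $\kappa_n=1/n$. With high probability there is a counted point (for unrestricted $\cA,\cB$) with $x_1^\sT\theta\ge\sqrt n$.
\end{proposition}

The proof is in Appendix~\ref{app:example}. In each case below this point meets the constraints. The growth rate is therefore nonnegative on every high-probability event, while the proposed bound is $-\infty$.
\begin{enumerate}
\item \emph{No closures.} For Gaussian noise, the open set $\cB=\{\nu:\nu_{(w)}\ne\P_w\}$ contains every empirical law and no feasible one. For Item 2, take the noise vector $(1,0,\dots,0)$, so that $\P_w=\delta_0$, with $\psi=|w|\wedge1$ and $\mathcal L=(0,\infty)$. Since $\Xi(0)$ does not depend on $\eta$, we get $\Phi_{\rm fin}=+\infty$ on $\mathcal L$.
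\item \emph{Closure in $W_2$, or unrestricted multipliers.} Keep the noise $(1,0,\dots,0)$, and take $\psi=v^2(|w|\wedge1)$ and $\mathcal L=(1/2,\infty)$. Our point has $\hnu[\psi]\ge1$. Every feasible probability measure has $\nu[\psi]=0$, and $\eta\to\infty$ would give $\Phi_{\rm fin}=+\infty$ on $\overline{\mathcal L}$.
\item \emph{The term $\xi/\alpha$.} Since $b_s<1<1/\alpha$ on the domain of integration, $\xi\to\infty$ would give $\Phi_{\rm fin}=+\infty$ everywhere.
\end{enumerate}

\section{Proofs}

Besides \cite{SB95}, we use these standard facts.
\begin{itemize}
\item An $M$-Lipschitz function of $X$ deviates from its mean by more than $u$ with probability at most $2e^{-u^2/(2M^2)}$. The nonzero singular values of $X$ lie in $[|\sqrt n-\sqrt d|-u,\sqrt n+\sqrt d+u]$ with probability at least $1-2e^{-u^2/2}$ \cite{DS01}.
\item The Donsker--Varadhan formula \cite{DZ98}: $\KL(P\|Q)\ge P[f]-\log Q[e^f]$ for $P$-integrable $f$, and the supremum of the right side over bounded Lipschitz $f$ equals $\KL(P\|Q)$.
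\item For Theorem~\ref{thm:triv} only, Talagrand's inequality \cite{Tal96}: $W_2(P,\cN(0,R))^2\le2\|R\|_\op\KL(P\|\cN(0,R))$.
\end{itemize}
Constants $c,C>0$ do not depend on $n$. The unit ball of $\R^N$ has volume $\omega_N$, and $\omega_{N-2}/\omega_N=N/(2\pi)$.

\subsection{Proof of the variational bound: Theorem~\ref{thm:main}}

\subsubsection{The determinant}

Put $U(\nu)=\int\log(x+\lambda)\,\mu_\star(\nu)(dx)$, with $\log x=-\infty$ for $x\le0$. Thus $U(\nu)=-\infty$ whenever \eqref{eq:support} fails.

\begin{lemma}\label{lem:det}
There are sets $\mathcal X_n\subset\{\|X\|_\op\le C\sqrt n\}$, of probability tending to one, with the following property. For every $\nu$ and real $u>U(\nu)$, there is a neighborhood $\cU$ of $\nu$ such that, for large $n$,
\[
X\in\mathcal X_n,\quad\hnu(\theta)\in\cU,\quad\nabla^2\hR(\theta)\succeq0
\qquad\Longrightarrow\qquad\det\nabla^2\hR(\theta)\le e^{du}.
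\]
\end{lemma}

\begin{proof}
Let $f_1,f_2,\dots$ be bounded $1$-Lipschitz functions that determine weak convergence, and put $F_j(X,a)=d^{-1}\Tr f_j(X^\sT\diag(a)X/n)$. For matrices of norm at most $2(\sqrt n+\sqrt d)$ and vectors in $[-\Lv,\Lv]^n$, the Hoffman--Wielandt inequality gives
\[
|F_j(X,a)-F_j(X',a')|\le\frac Cn\|X-X'\|_F+C\|a-a'\|_\infty.
\]
Extend $F_j(\cdot,a)$ from these matrices to all matrices, keeping the Lipschitz constant. The extension is within $n^{-1/4}$ of its mean, except with probability $2e^{-cn^{3/2}}$. Take a union bound over $j\le n$ and over a $(1/n)$-net of the cube in the norm $\|\cdot\|_\infty$, of size at most $(Cn)^n$. This gives sets $\mathcal X_n$ such that, for each $j$,
\begin{equation}\label{eq:uniform}
\sup_{X,X'\in\mathcal X_n}\ \sup_a|F_j(X,a)-F_j(X',a)|\to0.
\end{equation}

Suppose the conclusion fails. Along a subsequence there are then $X_n\in\mathcal X_n$ and vectors $a_n$, with empirical laws tending to the law of $\ell''$ under $\nu^\circ$, such that $H_n=X_n^\sT\diag(a_n)X_n/n+\lambda I\succeq0$ and $\det H_n>e^{du}$. By \cite{SB95}, $F_j(X,a_n)\to\mu_\star[f_j]$ in probability. By \eqref{eq:uniform}, $F_j(X_n,a_n)$ has the same limit. The spectra are bounded and $\log$ is upper semicontinuous, so $\limsup d^{-1}\log\det H_n\le U(\nu)$, a contradiction.
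\end{proof}

We next compare $U$ with the function $K$ of \cite{AMS25,MS26}. Let
\[
K(s,t)=\alpha ts+\alpha\nu^\circ[\log(1+s\ell'')]-\log(\alpha es),\qquad
\Gamma(s)=\frac{1/\alpha-\nu^\circ[b_s]}s.
\]
On $(0,1/L_0)$, the function $\nu^\circ[b_s^2]$ is strictly increasing or identically zero. Hence $\mathcal S_0$ is an interval with left endpoint $0$. Moreover
\begin{equation}\label{eq:convex}
\partial_sK=\alpha(t-\Gamma(s)),\qquad\Gamma'(s)=\frac{\nu^\circ[b_s^2]-1/\alpha}{s^2},
\end{equation}
so $K(\cdot,t)$ is convex on $\mathcal S_0$. The differentiation in the next proof is that of \cite{MS26}. The first paragraph replaces the analysis of the spectral edge and the separate treatment of convex losses.

\begin{lemma}\label{lem:potential}
Assume \eqref{eq:support}. For $t>\lambda$ let $s(t)=\alpha^{-1}\int(x+t)^{-1}\mu_\star(dx)$, and let $\bar s=s(\lambda+)\in(0,\infty]$. Then $(0,\bar s)\subset\mathcal S_0$, and $U(\nu)\le K(s,\lambda)$ for all $s\in\mathcal S_0$. Furthermore:
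\begin{enumerate}
\item if $\bar s<\infty$, then $1+\bar s\ell''>0$ $\nu^\circ$-a.s., $\nu^\circ[b_{\bar s}]=1/\alpha-\lambda\bar s$, and $\nu^\circ[b_{\bar s}^2]\le1/\alpha$;
\item if $\bar s=\infty$, then $\lambda=0$, $\ell''\ge0$ $\nu^\circ$-a.s., and $\nu^\circ(\ell''>0)\le1/\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The imaginary part of \eqref{eq:MP} gives $\nu^\circ[|b_{s_\star(z)}|^2]<1/\alpha$. Let $z\to-t$. By Fatou's lemma, $\nu^\circ[b_s^2]\le1/\alpha$ for all finite $s\in(0,\bar s]$. Integrate this bound over bounded intervals of $s$. A pole of $s\mapsto b_s^2$ is not integrable, so almost surely there is none in $(0,\bar s]$. Thus $1+s\ell''>0$ a.s.\ for these $s$, whence $\bar s\le1/L_0$ and $(0,\bar s)\subset\mathcal S_0$.

Equation \eqref{eq:MP} now passes to the limit and reads $\Gamma(s(t))=t$. By \eqref{eq:convex}, $s(t)$ minimizes $K(\cdot,t)$ on $\mathcal S_0$. The functions $K(s(t),t)$ and $\int\log(x+t)\,\mu_\star(dx)$ both have derivative $\alpha s(t)$, and both equal $\log t+o(1)$ as $t\to\infty$. So they coincide, and $U(\nu)\le K(s,t)$ for $s\in\mathcal S_0$. Let $t\downarrow\lambda$.

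The last two assertions follow by letting $t\downarrow\lambda$ in $\nu^\circ[b_{s(t)}]=1/\alpha-ts(t)$. Indeed $b_{s(t)}$ is bounded in $L^2$, and converges a.s.\ to $b_{\bar s}$, or to $\mathbf 1\{\ell''>0\}$ if $\bar s=\infty$.
\end{proof}

\subsubsection{Volume estimates}

Write $E^r$ for the open $r$-neighborhood of a set $E$.

\begin{lemma}\label{lem:slab}
Let $E\subset\R^N$ be open and let $G:\R^N\to\R^2$ be $C^1$. Suppose that $\sigma_{\min}(JG(y))\ge\kappa$ and $\|JG(y')-JG(y)\|_\op\le\kappa/2$ whenever $y\in E$ and $\|y'-y\|\le2r$. Then
\[
\vol(E\cap\{\|G\|\le\eps\})\le N\Big(\frac{4\eps}{\kappa r}\Big)^2\vol(E^r).
\]
\end{lemma}

\begin{proof}
Let $B$ be an open ball of radius $r$ containing a point $y\in E$. Slice it by planes parallel to the row space of $JG(y)$. Within a slice, $\|G(y')-G(y'')\|\ge\frac\kappa2\|y'-y''\|$, so the part of the slice where $\|G\|\le\eps$ has diameter at most $4\eps/\kappa$. Hence
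\[
\vol(B\cap E\cap\{\|G\|\le\eps\})\le(4\eps/\kappa)^2\omega_{N-2}r^{N-2}\le N\Big(\frac{4\eps}{\kappa r}\Big)^2\vol(B).
\]
Integrate over the center of $B$, which ranges over $E^r$, and divide by $\vol(B)$.
\end{proof}

The next lemma is the easy half of Sanov's theorem, written for Lebesgue measure.

\begin{lemma}\label{lem:entropy}
Let $\nu$ be a generalized law on $\R^k\times\R$ and let $h'>h(\nu)$. There is a neighborhood $\cU$ of $\nu$ such that, for large $N$ and all $z\in\R^N$, the set $E=\{x\in(\R^k)^N:N^{-1}\sum_i\delta_{(x_i,z_i)}\in\cU\}$ satisfies $\vol(E^1)\le e^{Nh'}$.
\end{lemma}

Fix $\theta$, and let $\Pi$ be the projection onto $\{\theta,\theta_0\}^\perp$. Since $X\Pi$ is independent of $(w,y(\theta))$,
\begin{equation}\label{eq:gauss}
\text{given }(w,y(\theta)),\qquad\Pi\nabla\hR(\theta)\sim\cN\big(0,\,n^{-1}g(\hnu(\theta))\,\Pi\big).
\end{equation}
A first consequence keeps $R(\hmu)$ away from singular matrices. It plays the role of \cite[Lemma 41]{AMS25}.

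\begin{lemma}\label{lem:line}
There is $c_0>0$ such that, with high probability, every critical point with $\|\theta\|\le\AR$ and $g(\hnu(\theta))>\aL^2$ has distance at least $c_0$ from the line $\R\theta_0$.
\end{lemma}

The short proofs of Lemmas \ref{lem:entropy} and \ref{lem:line} are in Appendix~\ref{app}.

\subsubsection{Proof of Item 1}

Let $\Omega_n$ be the event that $X\in\mathcal X_n$, that the conclusion of Lemma~\ref{lem:line} holds, and that the empirical law of the noise is within $\delta_n$ of $\P_w$ in $W_2$. Here $\delta_n\to0$ slowly enough that $\P(\Omega_n)\to1$. On $\Omega_n$, the empirical laws of every counted point lie in the compact set
\[
\mathscr K=\big\{(\mu,\nu)\in\overline{\cA\cap\cG_A}\times\overline{\cB\cap\cG_B}:\ R(\mu)\succeq cI,\ \nu[v^2+v_0^2+w^2]\le C\big\}.
\]
Set $\Phi_\star=+\infty$ at infeasible pairs, and let $Z(\cU)$ be the number of counted points with $(\hmu,\hnu)\in\cU$. By passing to a finite subcover, both assertions of Item 1 follow from this claim:

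\smallskip
\noindent\emph{If $(\mu,\nu)\in\mathscr K$ and $M<\Phi_\star(\mu,\nu)$, then $(\mu,\nu)$ has a neighborhood $\cU$ with $\E[Z(\cU)\mathbf 1_{\Omega_n}]\le e^{-nM}$ for large $n$.}
\smallskip

Counted points satisfy the last constraint in \eqref{eq:linear} exactly, and on $\Omega_n$ they satisfy the first two in the limit. So if \eqref{eq:linear} fails, some neighborhood has $Z(\cU)\mathbf 1_{\Omega_n}=0$ for large $n$. Assume from now on that \eqref{eq:linear} holds.

\paragraph{Step 1: the neighborhood.}
By \eqref{eq:KL}, $\alpha\Phi_A(\mu)=\frac12\log(2\pi e\rho^2)-h(\mu)$. Therefore
\[
-\Phi_A(\mu)-\Phi_B(\nu,R,s)=\frac1\alpha\Big(K(s,\lambda)+h(\mu)+\frac12\log\frac\alpha{2\pi g(\nu)}\Big)+h(\nu)+\nu[\log\varphi_R].
\]
With $U(\nu)$ in place of $K(s,\lambda)$, the right side is at most $-\Phi_\star$. This follows from Lemma~\ref{lem:potential} if \eqref{eq:support} holds, and from $U(\nu)=-\infty$ otherwise. We can thus choose real numbers $u>U(\nu)$, $h_1>h(\mu)$, $h_2>h(\nu)$, $p>\nu[\log\varphi_R]$ and $0<g_1<g(\nu)$ with
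\begin{equation}\label{eq:exponent}
\frac1\alpha\Big(u+h_1+\frac12\log\frac\alpha{2\pi g_1}\Big)+h_2+p<-M.
\end{equation}
Take an open neighborhood $\cU$ so small that Lemma~\ref{lem:det} applies with $u$, and Lemma~\ref{lem:entropy} applies with $h_1$ and $h_2$. Require also that second moments are bounded on $\cU$, and that each $(\mu',\nu')\in\cU$ has $R(\mu')\succ0$, $g(\nu')>g_1$ and $\nu'[\log\varphi_{R(\mu')}]<p$.

Condition on the noise; all bounds below are uniform in it. Let $E\subset\R^{d+2n}$ be the open set of $y=(\theta,v,v_0)$ with
\[
\Big(\hmu(\theta),\ \frac1n\sum_i\delta_{(v_i,v_{0,i},w_i)}\Big)\in\cU,\qquad\sigma_{\min}(JG(y))>\kappa_n.
\]

\paragraph{Step 2: from the count to a volume.}
Let $D_\eps=\{\theta:y(\theta)\in E,\ \|\nabla\hR(\theta)\|<\eps\}$. On $\Omega_n$, consider a point $\theta$ counted by $Z(\cU)$, with Hessian $H$. We have $\eps^{-1}\nabla\hR(\theta+\eps z)\to Hz$ as $\eps\to0$. For every ball $B$ centered at $\theta$, Fatou's lemma and Lemma~\ref{lem:det} give
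\[
\liminf_{\eps\to0}\eps^{-d}\vol(D_\eps\cap B)\ge\vol\{z:\|Hz\|<1\}\ge\omega_de^{-du}.
\]
The middle term is infinite if $H$ is singular, so degenerate minima are covered. Any finite set of counted points can be surrounded by disjoint balls. Summing over them and using Fatou's lemma again,
\begin{equation}\label{eq:count}
\E[Z(\cU)\mathbf 1_{\Omega_n}]\le e^{du}\liminf_{\eps\to0}\frac{\E\vol(D_\eps)}{\omega_d\eps^d}.
\end{equation}

\paragraph{Step 3: the expected volume.}
If $\theta\in D_\eps$, then $\|\Pi\nabla\hR(\theta)\|<\eps$ and $\|G(y(\theta))\|\le C\eps$. For $(\theta,v,v_0)\in E$, the density of $(X\theta,X\theta_0)$ at $(v,v_0)$ is at most $e^{np}$. By \eqref{eq:gauss} and Tonelli's theorem,
\begin{equation}\label{eq:smallball}
\E\vol(D_\eps)\le\omega_{d-2}\,\eps^{d-2}\Big(\frac n{2\pi g_1}\Big)^{(d-2)/2}e^{np}\,\vol(E\cap\{\|G\|\le C\eps\}).
\end{equation}
The $i$-th block of $JG$ is $n^{-1}(\ell'I_2+(v_i,v_{0,i})\otimes\nabla_{v,v_0}\ell')$, and its $\theta$-block is $\lambda[2\theta,\theta_0]^\sT$. So $JG$ is $C$-Lipschitz on a ball of radius $C\sqrt n$ containing $E^1$. Apply Lemma~\ref{lem:slab} with $r=\kappa_n/n$, and then Lemma~\ref{lem:entropy} to $\sqrt d\,\theta$ and to $(v,v_0)$:
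\begin{equation}\label{eq:volume}
\vol(E\cap\{\|G\|\le C\eps\})\le e^{o(n)}\eps^2\vol(E^r)\le e^{o(n)}\eps^2\,d^{-d/2}e^{dh_1+nh_2}.
\end{equation}
In \eqref{eq:count}--\eqref{eq:volume} the powers of $\eps$ cancel, and the resulting exponential rate is the left side of \eqref{eq:exponent}. This proves the claim.\qed

\subsubsection{Proof of Item 2}\label{sec:item2}

Only weak duality is needed. Take a pair from the infimum in \eqref{eq:item1} with $\Phi_\star<\infty$. Then $R=R(\mu)\in\overline{\mathcal R}$, $L=\nu[\psi]\in\overline{\mathcal L}$ and $g=g(\nu)\ge\aL^2$. Let $s=\bar s$ be given by Lemma~\ref{lem:potential}.

Suppose first that $s<\infty$, as is always the case for $\lambda>0$. Since $\Phi_A\ge0$ and $(0,s)\subset\mathcal S_0$, we have $\Phi_\star\ge\Phi_B(\nu,R,s)$ by dominated convergence, using $|\log(1+s\ell'')|\le|b_s|+s\Lv$. Apply the Donsker--Varadhan inequality conditionally on $w$:
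\[
\KL(\nu^\circ\|\varphi_R)\ge\nu^\circ\big[T+\xi b_s-\zeta b_s^2+\log(1+s\ell'')\big]-\P_w[\log\Xi].
\]
Admissibility and $\nu^\infty[1+w^2]=0$ give $\nu^\infty[q_R]\ge\nu^\infty[T]$. Add the two inequalities, and use \eqref{eq:linear} and Lemma~\ref{lem:potential}:
\[
\KL(\nu\|\varphi_R)-\nu^\circ[\log(1+s\ell'')]\ge\gamma g-\lambda\beta^\sT(r_{11},r_{10})+\eta L+\xi\Big(\frac1\alpha-\lambda s\Big)-\frac\zeta\alpha-\P_w[\log\Xi].
\]
Hence $\Phi_\star(\mu,\nu)\ge\Phi_{\rm fin}(R,L)$.

\paragraph{The case $\bar s=\infty$.}
Now $\lambda=0$ and $\mathcal S_0=(0,\infty)$. Also $\nu^\circ(\ell''>0)=1/\alpha$, since a smaller value would give $K(s,0)\to-\infty$ and $\Phi_\star=\infty$. Let $\mathscr D$ be the convex set of generalized laws $\nu_1$ with $w$-marginal $\P_w$, finite entropy, $\nu_1[(v,v_0)\ell']=0$ and $\ell''\ge0$ a.s. It contains $\nu$, and $p_\star=\sup_{\mathscr D}\nu_1^\circ(\ell''>0)$ depends only on $\ell$ and $\P_w$.

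If $p_\star\ne1/\alpha$, choose $\nu_1\in\mathscr D$ with $\nu_1^\circ(\ell''>0)>1/\alpha$, and put $\nu^{(\delta)}=(1-\delta)\nu+\delta\nu_1$. The pair $(\mu,\nu^{(\delta)})$ is feasible because $\ell''\ge0$, and it has $\bar s<\infty$ by Lemma~\ref{lem:potential}. The functional $\KL(\cdot\|\varphi_R)-\alpha^{-1}\inf_{s>0}K(s,0)$ is convex on $\mathscr D$ and finite at $\nu$. It is finite at $\nu_1$ too, because there $K(s,0)\to+\infty$ at both ends. Thus $\limsup_{\delta\to0}\Phi_\star(\mu,\nu^{(\delta)})\le\Phi_\star(\mu,\nu)$. For small $\delta$, the values of $L$ and $g$ move by less than $\eps_0$, and the first case applies.

If $p_\star=1/\alpha$, we include the endpoint $s=\infty$ in $\Phi_{\rm fin}$. There we delete the terms $\alpha^{-1}\log s$ and $\lambda s$, put $b_\infty=\mathbf 1\{\ell''>0\}$, and replace $1+s\ell''$ by $\ell''+\mathbf 1\{\ell''=0\}$. As $s\to\infty$,
\[
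\alpha^{-1}\log s-\nu^\circ[\log(1+s\ell'')]\ \uparrow\ -\nu^\circ[\log(\ell''+\mathbf 1\{\ell''=0\})].
\]
Since $\nu^\circ[b_\infty]=\nu^\circ[b_\infty^2]=1/\alpha$, the duality argument applies unchanged.\qed

\subsection{Proof of trivialization: Theorem~\ref{thm:triv}}

We follow the argument of \cite{MS26}, keeping track of $\nu^\infty$. Assume \eqref{eq:linear}, let $0<s<1/\Lmin$, and put $x=\alpha s^2g(\nu)/\rho^2$. A change of variables gives $h(\nu_s)=h(\nu)+\nu[\log(1+s\ell'')]$. Since $\nu[(v-mv_0)\ell']=-\lambda\rho^2$, we also have $\nu_s[q_R]=\nu[q_R]-\lambda s+x/(2\alpha)$. Hence
\begin{equation}\label{eq:prox}
\Phi_B(\nu,R,s)=\KL(\nu_s\|\varphi_R)+\frac{1+\log x-x}{2\alpha}.
\end{equation}
If $\nu_s=\cN(0,R)\otimes\P_w$, Gaussian integration by parts in the variable $v+s\ell'$ gives $\nu[(v+s\ell'-mv_0)\ell']=\rho^2\nu[b_s]/s$, that is,
\begin{equation}\label{eq:stein}
x/\alpha=\nu[b_s]+\lambda s.
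\end{equation}

\paragraph{Item 1.}
By \eqref{eq:stein}, $x=1$, so $\Phi_A=\Phi_B(\nu,R,s)=0$. Since $s\in\mathcal S_0$ and $\Gamma(s)=\lambda$, \eqref{eq:convex} shows that $s$ maximizes $\Phi_B$ on $\mathcal S_0$. To check \eqref{eq:support}, we argue as in \cite{SC95}. Near any $s'\in(0,s]$, the function $-\Gamma$ is holomorphic, and its derivative at $s'$ is positive. Its local inverse is real on the real axis and preserves the upper half-plane, so it equals $s_\star$ there. By Stieltjes inversion, $\mu_\star$ has no mass near $-\Gamma(s')$. These points fill $(-\infty,-\lambda]$.

\paragraph{Item 2.}
If $s\le\tau_0/\sqrt\alpha$, then $s\Lmin<1/2$ and $|b_s|<2s\Lv\le\alpha^{-1/2}$, so $s\in\mathcal S_0$. By hypothesis, the value of $s$ with $x=1$ is in this range. Then \eqref{eq:prox} gives $\Phi_\star\ge\Phi_A+\KL(\nu_s\|\varphi_R)\ge0$. In case of equality, \eqref{eq:KL} and $\mu^\infty[t_0^2]=\nu_s^\infty[w^2]=0$ force $\mu^\infty=0$ and $\nu_s^\infty=0$, and the conditional laws are the stated Gaussians. Equation \eqref{eq:stein} supplies the remaining condition of Definition~\ref{def:opt}.

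\paragraph{Item 3.}
Take $s=\tau_0/\alpha$, which lies in $\mathcal S_0$ by the previous paragraph. From $\log(1+s\ell'')\le s\ell''$ we get $\Phi_B\ge\KL(\nu\|\varphi_R)-(\mathrm B_\star+\log\alpha)/\alpha$.

Couple $V=(v,v_0)$ under $\nu^\circ$ optimally with $V'\sim\cN(0,R)$, conditionally on $w$. Put $W^2=\E|V-V'|^2$ and $\Delta^2=\nu^\infty[|V|^2]$. Talagrand's inequality and \eqref{eq:KL} give $W^2+\Delta^2\le2\|R\|_\op\KL(\nu\|\varphi_R)$. By Cauchy--Schwarz,
\begin{align*}
\big\|\nu[V\ell']-\E[V'\ell'(V',w)]\big\|
&\le\nu^\infty[\ell'^2]^{1/2}\Delta+\big(\nu^\circ[\ell'^2]^{1/2}+\|\ell'\|_{\rm Lip}\sqrt{\Tr R}\big)W\\
&\le\big(g(\nu)^{1/2}+\|\ell'\|_{\rm Lip}\sqrt{\Tr R}\big)\sqrt{W^2+\Delta^2}.
\end{align*}
With \eqref{eq:linear} and $g(\nu)^{1/2}<\rho/\tau_0$, this yields $\KL(\nu\|\varphi_R)\ge\mathrm G_\star$.\qed

\appendix
\section{Deferred proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:entropy}}

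Fix $h''\in(h(\nu),h')$ and $M>\nu[|x|^2]$. Let $\phi$ be the density of $\cN(0,\sigma^2I_k)$, with $\sigma$ so large that $M/(2\sigma^2)<h'-h''$. By \eqref{eq:KL}, $\KL(\nu^\circ\|\phi)>-h''-\log\phi(0)$. By the Donsker--Varadhan formula there is a bounded Lipschitz $f$ which, after adding a constant, satisfies
\[
\nu[f]>-h''-\log\phi(0),\qquad\nu[F]<1,\qquad\text{where }F(z)=\int e^{f(x,z)}\phi(x)\,dx.
\]
Let $\cU$ be defined by these two inequalities and $\nu[|x|^2]<M$. If $E\ne\emptyset$, the function $\prod_ie^{f(x_i,z_i)}\phi(x_i)$ has integral $\prod_iF(z_i)\le1$, by the AM--GM inequality. On $E^1$ this function is at least $\exp(-Nh''-NM/(2\sigma^2)-C\sqrt N)$, which exceeds $e^{-Nh'}$ for large $N$.\qed

\subsection{Proof of Lemma~\ref{lem:line}}

When $\|X\|_\op\le C\sqrt n$, the function
\[
D(\theta)=\|\nabla\hR(\theta)\|-\frac{g(\hnu(\theta))^{1/2}}{2\sqrt\alpha}
\]
is $C_1$-Lipschitz for a constant $C_1$. By \eqref{eq:gauss} and the law of large numbers, $D(\theta)\ge0$ with high probability at any deterministic $\theta$. Apply this on a $c_0$-net of the segment $\R\theta_0\cap\{\|\theta\|\le\AR\}$, which has a bounded number of points. Then $D\ge-2C_1c_0$ within distance $c_0$ of the segment. The critical points in question have $D<-\aL/(2\sqrt\alpha)$, so $c_0=\aL/(4C_1\sqrt\alpha)$ works.\qed

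\subsection{Proof of Proposition~\ref{prop:example}}\label{app:example}

Write $v=X\theta$, and let $\theta_\perp$ be the component of $\theta$ in $\ker X$. For $\alpha<1$,
\[
n\hR(\theta)=\sum_if(v_i)+\frac12v^\sT Qv+\frac n{2\alpha}\|\theta_\perp\|^2,\qquad Q=\frac n\alpha(XX^\sT)^{-1}-I.
\]
For small $\alpha$, $\|Q\|_\op\le1/10$ with high probability. We have $f'(x)=2x(2+\sin\phi+3\cos\phi)$ with $\phi=3\log(1+x^2)$. Since $e^\pi<25$, for large $n$ there are $\sqrt n\le v_-<v_+\le5\sqrt n$ with $f'(v_-)=-2v_-$ and $f'(v_+)=10v_+$.

Minimize $\hR$ over the slab $v_-\le v_1\le v_+$. Since $x^2\le f(x)\le3(1+x^2)$, a minimizer exists. It has $\theta_\perp=0$, and comparison with $v=v_-e_1$ gives $\|v\|\le10\sqrt n$. Thus $|(Qv)_1|\le\sqrt n$. The derivative $f'(v_1)+(Qv)_1$ would be negative at $v_1=v_-$ and positive at $v_1=v_+$. The minimizer is therefore interior, and is a local minimum of $\hR$.

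At this point $\ell'(v)=-(I+Q)v$ has norm at least $0.9\sqrt n$, and $0.9\alpha\le\|\theta\|^2\le110\alpha$. Moreover $\theta$ lies in the row space of $X$, whose squared distance from $\theta_0$ tends in probability to $(1-\alpha)\mu_0[t_0^2]>0$. So the smallest singular value of $\partial_\theta G=\lambda[2\theta,\theta_0]^\sT$ is bounded below, and the point is counted.\qed

\end{document}
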